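\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title{A Tangent Space Proof of the Symmetry Criterion\\ for Non-Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maraj and Pal showed that an irreducible projective variety cannot be toric if its
dimension exceeds that of its group of linear symmetries. We prove this without using a
torus action, by differentiating binomials at the point $(1,\ldots,1)$. Every tangent
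vector at that point, written as a diagonal matrix, lies in the symmetry Lie algebra.
\end{abstract}

\section{Introduction}

Statistical models defined by binomial equations are especially convenient, for instance
because their equations provide Markov bases~\cite{DS}. Binomial equations may appear only
after a linear change of variables, so one needs an obstruction that does not depend on
coordinates. Maraj and Pal found one in the symmetry Lie group $G_I$ of the vanishing ideal
and its Lie algebra $\g_I$ (Definition~\ref{def:group}).

\begin{theorem}[{\cite[Theorems 1 and 23]{MP}}]\label{thm:main}
Let $V\subseteq\C^n$ be the cone over an irreducible projective variety, and let $I=I(V)$.
If $\dim(G_I)<\dim(V)$, or equivalently $\dim(\g_I)<\dim(V)$, then $V$ is not toric in any
linear coordinates.
\end{theorem}

The existing proof~\cite{MP,KV} exhibits a torus of symmetries. It starts from a monomial
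parametrization, which for a binomial prime ideal comes from a structure theorem. It then
maps the torus to $\GL_n(\C)$, compares the dimension of the image with that of $V$, and
transfers the action from $V$ to $I$. This paper replaces these steps with one observation.
For a binomial $x^a-x^b$ and a vector $w\in\C^n$, the equation
\[
  \langle a,w\rangle=\langle b,w\rangle
\]
has two readings. It says that the derivative of the binomial at $\one=(1,\ldots,1)$ in the
direction $w$ is zero. It also says that the matrices $e^{t\diag(w)}$ rescale the binomial.
So the tangent space at $\one$ embeds linearly in $\g_I$, and the only geometry needed is
that a tangent space has at least the dimension of the variety.

To apply the criterion one computes $\g_I$ by linear algebra, using the derivation
$g*p=-\sum_{i,j}g_{ij}x_j\,\partial p/\partial x_i$ attached to a matrix $g$. Our proof of
Theorem~\ref{thm:main} does not rely on this second result, but we prove it as well.

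\begin{theorem}[{\cite[Theorem 2]{MP}}]\label{thm:matrices}
Suppose the homogeneous prime ideal $I$ is generated in degrees at most $d$, and let
$f_1,\ldots,f_k$ be a basis of its degree $d$ part. A matrix $g$ belongs to $\g_I$ exactly
when each of the matrices of coefficient vectors
\[
  M_i(g)=\begin{pmatrix}\overrightarrow{f_1}&\cdots&\overrightarrow{f_k}&
  \overrightarrow{g*f_i}\end{pmatrix},\qquad i=1,\ldots,k,
\]
has rank $k$.
\end{theorem}

\textbf{The structure of the paper.}
Section~\ref{sec:prelim} fixes the definitions, states the two textbook facts that we use,
and reviews earlier work. Theorem~\ref{thm:main} is proved in Section~\ref{sec:groups} and
Theorem~\ref{thm:matrices} in Section~\ref{sec:algebras}. Section~\ref{sec:applications}
shows that the test, as it is used on statistical models, needs no Lie theory. It closes
with a discussion of ideals that are not prime.

\section{Preliminaries}\label{sec:prelim}

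We use the following notation.
\begin{itemize}
\item $R=\C[x_1,\ldots,x_n]$, and $M_n(\C)$ is the space of complex $n\times n$ matrices.
\item $V\subseteq\C^n$ is the cone over an irreducible projective variety, and $I=I(V)$.
As in~\cite{MP}, $\dim(V)$ is the dimension of the cone.
\item $[R]_m$ and $[I]_m$ are the homogeneous parts of degree $m$.
\item $\langle a,w\rangle=\sum_i a_iw_i$, and $\diag(w)$ is the diagonal matrix with
entries $w_1,\ldots,w_n$.
\end{itemize}

\textbf{Toric varieties and binomials.}
A \emph{binomial} is a difference $x^a-x^b$ of monomials. In~\cite{MP} the word
\emph{toric} refers to either of the following conditions, possibly after an invertible
linear change of variables:
\begin{itemize}
\item[(P)] $V$ is the Zariski closure of the image of a Laurent monomial map
$(\C^*)^r\to\C^n$;
\item[(B)] $I$ is generated by binomials.
\end{itemize}
Condition (P) implies (B). Indeed, under (P) the ideal $I$ is the kernel of a substitution
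that sends monomials to Laurent monomials. A polynomial is in this kernel exactly when its
coefficients sum to zero on each set of monomials with a common image, so the kernel is
spanned by binomials. We may therefore work with (B) alone. The converse implication is the
structure theorem mentioned above \cite[Proposition~1.1.11]{CLS}, and we do not use it.

\medskip
\textbf{Tangent spaces.}
The tangent space at a point $v\in V$ is the vector space
\[
  T_vV=\{w\in\C^n\mid \langle\nabla p(v),w\rangle=0\text{ for all }p\in I\}.
\]
At every point of an irreducible variety, singular or not, one has
\cite[Chapter~2, Section~1.4]{Sha}
\begin{equation}\label{eq:tangent}
  \dim(V)\le\dim(T_vV).
\end{equation}

\textbf{Lie groups and Lie algebras.}
Let $G$ be a closed subgroup of $\GL_n(\C)$. Its Lie algebra
\[
  \g=\{g\in M_n(\C)\mid e^{tg}\in G\text{ for all }t\in\mathbb R\}
\]
is a real vector space, and $G$ is a Lie group of the same real dimension
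\cite[Corollary~3.45]{Hall}. When $\g$ is a complex subspace we count complex dimensions,
which are half the real ones, so again $\dim(G)=\dim(\g)$.

\medskip
\textbf{Relevant literature.}
\begin{itemize}
\item Both theorems, and the idea of ruling out toric structure by counting symmetries, are
taken from Maraj and Pal~\cite{MP}.
\item Kahle and Vill~\cite{KV} extend the criterion to a decision procedure. A remark in
their Section~4 is the closest argument to ours: the zero set of binomials acts on itself by
coordinatewise multiplication, and this produces a torus of diagonal symmetries. In
hindsight, the matrices we find form the Lie algebra of that torus. The saving is that we
neither construct the torus nor determine its dimension.
\item Biaggi, Draisma, Gesmundo, Maraj and Mi\v{s}inov\'a \cite[Theorem~2.2]{BDGMM} show
that $g\in\g_I$ if and only if $gv\in T_vV$ for a dense set of points $v$. Our argument goes
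from the tangent space to $\g_I$ and uses a single point.
\item The ingredients are classical. The proof that (P) implies (B) is the usual one; see
\cite[Lemma~4.1]{Stu}. It is also well known that the differences $a-b$ form the Jacobian of
a binomial system at $\one$, and that they determine its gradings.
\item Descriptions of $\g_I$ like that of Theorem~\ref{thm:matrices} appear in
\cite[Theorem~2.5]{GPS} for quadrics, and in \cite[Proposition~A.6]{MW} and
\cite[Section~3]{GHL} in general. Section~\ref{sec:algebras} is included for completeness.
\end{itemize}

\section{Symmetry Lie Groups}\label{sec:groups}

The group $\GL_n(\C)$ acts on $R$ by the degree preserving ring automorphisms
$g\cdot p(x)=p(g^{-1}x)$.

\begin{definition}\label{def:group}
The \emph{symmetry Lie group} of $I$ is $G_I=\{g\in\GL_n(\C)\mid g\cdot I\subseteq I\}$.
Its Lie algebra $\g_I$ is the \emph{symmetry Lie algebra} of $I$.
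\end{definition}

The next lemma is standard. It serves only to give meaning to the dimensions in
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:closed}
The set $G_I$ is a closed subgroup of $\GL_n(\C)$, and $\g_I$ is a complex subspace of
$M_n(\C)$. In particular, $\dim(G_I)=\dim(\g_I)$.
\end{lemma}

\begin{proof}
The stabilizer of the finite-dimensional subspace $[I]_m\subseteq[R]_m$ is a closed
subgroup, and $G_I$ is the intersection of these stabilizers. For $g\in\g_I$ and
$p\in[I]_m$, the class of $e^{tg}\cdot p$ in $[R]_m/[I]_m$ is an entire function of $t$. It
vanishes for real $t$, hence for all $t$. Thus $\C g\subseteq\g_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be toric. A linear change of variables conjugates $G_I$, so we may assume that $I$
is generated by binomials. Then $\one\in V$. Take $w\in T_\one V$. A generator $x^a-x^b$ has
gradient $a-b$ at $\one$, so $\langle a,w\rangle=\langle b,w\rangle$, and for every $t$
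\[
  e^{t\diag(w)}\cdot(x^a-x^b)
  =e^{-t\langle a,w\rangle}x^a-e^{-t\langle b,w\rangle}x^b
  =e^{-t\langle a,w\rangle}(x^a-x^b).
\]
A ring automorphism that rescales the generators of $I$ preserves $I$. Hence
$\diag(w)\in\g_I$, and \eqref{eq:tangent} gives
\[
  \dim(V)\le\dim(T_\one V)\le\dim(\g_I)=\dim(G_I).\qedhere
\]
\end{proof}

\begin{example}
The independence model of two binary random variables is defined by $x_1x_4-x_2x_3$. Its
tangent space at $\one$ is the hyperplane $w_1+w_4=w_2+w_3$. The same equation describes
the diagonal matrices in $\g_I$.
\end{example}

\begin{remark}
In \cite{KV,BDGMM} a binomial may be any polynomial $\alpha x^a+\beta x^b$ with at most two
terms. The proof covers this convention once $\one$ is replaced by a suitable point. Since
$I$ is prime, there is $v\in V$ with $v_i\neq0$ whenever $x_i\notin I$. For $u\in T_vV$ put
$w_i=u_i/v_i$ if $x_i\notin I$, and $w_i=0$ otherwise. The linear map $u\mapsto w$ is
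injective, because $x_i\in I$ forces $u_i=0$.

Let $p=\alpha x^a+\beta x^b$ be a generator, and put $c=\alpha v^a=-\beta v^b$. If $c=0$,
each nonzero term of $p$ is divisible by a variable in $I$, so $e^{t\diag(w)}\cdot p\in I$.
If $c\ne0$, then $0=\langle\nabla p(v),u\rangle=c\langle a-b,w\rangle$, so $e^{t\diag(w)}$
rescales $p$. Again $\diag(w)\in\g_I$.
\end{remark}

\section{Symmetry Lie Algebras}\label{sec:algebras}

Fix $g\in M_n(\C)$ and write $Dp=g*p$. By the chain rule,
$Dp=\frac{d}{dt}\big|_{t=0}\,e^{tg}\cdot p$. Hence the one-parameter group $e^{tg}$ acts on
each $[R]_m$ as $e^{tD}$. A subspace is stable under all $e^{tD}$ if and only if it is
stable under $D$: differentiate for one direction and sum the exponential series for the
other. Therefore
\begin{equation}\label{eq:derivation}
  g\in\g_I\iff D(I)\subseteq I.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
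The first $k$ columns of $M_i(g)$ are independent, so the rank conditions say that
$D([I]_d)\subseteq[I]_d$. By \eqref{eq:derivation} they hold when $g\in\g_I$.

Conversely, assume that they hold. The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
  D(hp)\equiv h\,Dp\pmod I\qquad\text{for } h\in R,\ p\in I.
\end{equation}
For $m\geq d$ we have $[I]_m=[R]_{m-d}[I]_d$, because $I$ is generated in degrees at most
$d$. So $D([I]_m)\subseteq I$ for $m\geq d$. Now let $p\in I$ be homogeneous of any positive
degree, and let $q=Dp$. Then $q^dp\in[I]_m$ for some $m\ge d$, and \eqref{eq:leibniz} gives
$q^{d+1}\equiv D(q^dp)\equiv0\pmod I$. As $I$ is prime, $q\in I$. Thus $D(I)\subseteq I$,
and $g\in\g_I$ by \eqref{eq:derivation}.
\end{proof}

\begin{example}
Let $I$ be generated by the irreducible cubic $f=x_1^3+x_2^3+x_3^3$. The polynomial
$g*f=-3\sum_{i,j}g_{ij}x_i^2x_j$ is a multiple of $f$ exactly when $g$ is scalar. So
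$\dim(\g_I)=1<2=\dim(V)$, and $V$ is not toric.
\end{example}

\section{Applications to Algebraic Statistics}\label{sec:applications}

\textbf{The test without Lie groups.}
For a given model, what one computes is the vector space
\[
  L=\{g\in M_n(\C)\mid g*[I]_d\subseteq[I]_d\},
\]
and the model is declared non-toric if $\dim(L)<\dim(V)$. Our argument justifies this
directly. The maps $p\mapsto g*p$ are exactly the degree preserving $\C$-linear derivations
of $R$, so $\dim(L)$ is independent of the linear coordinates. If $I$ is generated by
binomials and $w\in T_\one V$, then each generator satisfies
\[
  \diag(w)*(x^a-x^b)=-\langle a,w\rangle(x^a-x^b).
\]
By the Leibniz rule $\diag(w)\in L$, so $\dim(V)\le\dim(L)$ by \eqref{eq:tangent}. This uses
neither Lemma~\ref{lem:closed} nor Theorem~\ref{thm:matrices}.

\medskip
\textbf{Staged trees and Gaussian graphical models.}
The computations reported in \cite[Section~5]{MP}, which we have not repeated, give
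$(\dim L,\dim V)=(4,5)$ and $(2,3)$ for two staged tree models, and $(4,8)$ for the Gaussian
model of the four cycle. The preceding paragraph is all that is needed to conclude from
these numbers that the three models are not toric.

\subsection{Discussion}

The proofs of Lemma~\ref{lem:closed} and Theorem~\ref{thm:main} also apply to a homogeneous
ideal $J$ that is generated by binomials but is not prime. Taking $w\in T_\one W$, they give
$\dim(G_J)\ge\dim(W)$ for every irreducible component $W$ of $V(J)$ that contains $\one$.

The other components can be larger. Let $J\subseteq\C[x_1,x_2,x_3]$ be generated by the
binomials
\[
  x_1x_2x_3(x_1-x_2)\quad\text{and}\quad x_1x_2x_3(x_2-x_3).
\]
Then $V(J)$ is the union of the three coordinate planes and the line $\C\one$. An element of
$G_J$ permutes the planes and preserves the line, so it is a scalar multiple of a
permutation matrix. Hence $\dim(G_J)=1<2=\dim(V(J))$. So irreducibility cannot be dropped
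from Theorem~\ref{thm:main}. The same restriction to components through $\one$ is needed in
the remark on non-prime ideals in \cite[Section~4]{KV}.

\begin{thebibliography}{99}

\bibitem{BDGMM}
B.~Biaggi, J.~Draisma, F.~Gesmundo, A.~Maraj and M.~Mi\v{s}inov\'a,
\emph{Computing the continuous symmetries of a parametrized variety}, arXiv:2607.02676.

\bibitem{CLS}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric Varieties},
American Mathematical Society, 2011.

\bibitem{DS}
P.~Diaconis and B.~Sturmfels,
\emph{Algebraic algorithms for sampling from conditional distributions},
Ann. Statist. 26 (1998), 363--397.

\bibitem{GHL}
F.~Gesmundo, Y.~I.~Han and B.~Lovitz,
\emph{Linear preservers of secant varieties and other varieties of tensors},
arXiv:2407.16767.

\bibitem{GPS}
W.~A.~de Graaf, J.~P\'ilnikov\'a and J.~Schicho,
\emph{Parametrizing Del Pezzo surfaces of degree 8 using Lie algebras},
arXiv:math/0512477.

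\bibitem{Hall}
B.~C.~Hall, \emph{Lie Groups, Lie Algebras, and Representations}, 2nd ed., Springer, 2015.

\bibitem{KV}
T.~Kahle and J.~Vill,
\emph{Efficiently deciding if an ideal is toric after a linear coordinate change},
arXiv:2408.14323.

\bibitem{MW}
V.~Makam and A.~Wigderson,
\emph{Singular tuples of matrices is not a null cone (and, the symmetries of algebraic
varieties)}, arXiv:1909.00857.

\bibitem{MP}
A.~Maraj and A.~Pal,
\emph{Symmetry Lie algebras of varieties with applications to algebraic statistics},
arXiv:2309.10741.

\bibitem{Sha}
I.~R.~Shafarevich, \emph{Basic Algebraic Geometry 1}, 3rd ed., Springer, 2013.

\bibitem{Stu}
B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes},
American Mathematical Society, 1996.

\end{thebibliography}

\end{document}
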